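# Activated random walk on villages: the limit law for all initial densities, with or without dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ráth, Richey and Salánki proved a law of large numbers for activated random walk on villages, assuming subcritical initial sleepers and a dissipative jump kernel. We remove both assumptions. In general the limit is random: it is selected from a finite chain of solutions of the mean-field equations by the signs of an explicit Gaussian vector. We give a necessary and sufficient condition for the law of large numbers and find the fluctuations around every solution in the chain. They have order $n^{-1/(2r)}$, where every integer $r\ge1$ occurs. Under the earlier assumptions $r=1$, which gives a central limit theorem. Without dissipation the system can escape past the whole chain, and we then determine its final profile and the sharp growth rate of its odometer.

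## 1. Introduction and results

### 1.1 The model

Let $V$ be a finite set of villages, each with $n$ houses. Let $P$ be an irreducible nonnegative $V\times V$ matrix with row sums at most $1$. Call $P$ *conservative* if it is stochastic, and *dissipative* otherwise.

An active particle in village $x$ jumps at rate $1$. It lands in a uniform house of village $y$ with probability $P_{xy}$, and disappears with the remaining probability. A particle alone in its house falls asleep at rate $\lambda_x\in[0,\infty)$, and wakes when another particle arrives.

Initially village $x$ has $\lfloor n\sigma_x\rfloor$ sleepers in distinct houses, and $\lfloor n\nu_x\rfloor$ active particles are added at independent uniform houses. Here $\sigma\in[0,1]^V$ and $\nu\in\mathbb R_+^V$. We assume $\nu\ne0$, since otherwise nothing moves.

Let $M_x$ be the total number of jumps from village $x$, and $S_x$ its final number of sleepers. If the system never stabilizes, put $M_x=\infty$ for all $x$.

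Vectors are rows unless stated otherwise. We write $|z|$ for the $\ell^1$ norm, $z\circ z'$ for the coordinatewise product, and $z\ll z'$ if $z_x<z'_x$ for all $x$. "Whp" means with probability tending to $1$. Put
$$p_x=\frac{\lambda_x}{1+\lambda_x},\qquad d_x=\sigma_x-p_x,\qquad \mu=|\sigma|+|\nu|,$$
$$\psi_x(t)=p_x+d_xe^{-t},\qquad f_x(t)=\sigma_x+t-\psi_x(t).$$
Families of functions indexed by $V$ act coordinatewise, so $f(b)=(f_x(b_x))_x$. Note that $f_x(0)=0$ and $f_x'\ge1-p_x>0$ on $\mathbb R_+$.

### 1.2 Previous results and what is new

Ráth, Richey and Salánki [RRS, Theorem 3.1] proved the following. If $P$ is dissipative and $\sigma\le p$, then $(M,S)/n$ converges in probability to the unique solution $(m,s)$, $m\ge0$, of
$$m=f(b),\qquad s=\psi(b),\qquad b=\nu+mP. \tag{1}$$
They also announce future work with Járai on the conservative model.

Junge, Kaufman and Meisel [JKM, Theorem 4] treat one conservative village with $\sigma=0$. They show that $M=O(n)$ whp if $\mu<p$, that $M/(n\log n)\to1/2$ in probability if $\mu=p$, and that $M\ge e^{cn}$ whp for some $c>0$ if $\mu>p$. The stationary driven model on the complete graph is studied in [JMT, JKM].

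This paper adds the following.

* Theorem 2 and Corollary 3 give the limit law of $M/n$ for all $P,\lambda,\sigma,\nu$, with fluctuations, and the exact condition for convergence to the least solution of (1). The central limit theorem is new even under the hypotheses of [RRS].
* Theorem 4 shows that the law of large numbers can fail, and that all the fluctuation exponents occur.
* Theorem 5 treats the remaining, superlinear, regimes. It extends the critical result of [JKM] to arbitrary village graphs and replaces their exponential lower bound by the exact rate.

### 1.3 The candidate limits

Define
$$g(b)=\nu+f(b)P,\qquad A(b)=\operatorname{diag}(f'(b))\,P,\qquad \Lambda=\{b\in\mathbb R_+^V: g(b)\le b\}.$$
The map $g$ is order preserving, with derivative $z\mapsto zA(b)$. Its fixed points correspond to the solutions of (1).

**Proposition 1.**

(a) *Put $\Lambda_1=\Lambda$. If $\Lambda_k$ is empty, stop. Otherwise $\Lambda_k$ has a least element $b^k$, and $g(b^k)=b^k$. If $b^k$ is isolated in $\Lambda$, continue with $\Lambda_{k+1}=\Lambda_k\setminus\{b^k\}$; otherwise stop. This produces a finite chain $0\ll b^1\ll\dots\ll b^K$, where $K\ge0$.*

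(b) *The Perron root $\rho_k$ of $A(b^k)$ is at most $1$. Let $v^k$ (a row) and $w^k$ (a column) be its positive eigenvectors, with $|v^k|=v^kw^k=1$. There is a unique germ of an analytic curve $\gamma_k$ such that*
$$\gamma_k(0)=b^k,\qquad (\gamma_k(t)-b^k)w^k=t,\qquad g(\gamma_k(t))-\gamma_k(t)=h_k(t)v^k$$
*for a scalar function $h_k$. Moreover $\gamma_k'(0)=v^k$ and*
$$h_k(t)=c_kt^{r_k}+O(t^{r_k+1}),\qquad 1\le r_k<\infty,\qquad (-1)^{r_k}c_k>0 .$$
*We have $r_k=1$ if and only if $\rho_k<1$. The point $b^k$ is isolated in $\Lambda$ if and only if $r_k$ is even.*

(c) *If $\sigma\le p$ or $\sigma\ge p$, then every $r_k$ equals $1$, so $K\le1$.*

(d) *If $\Lambda$ is finite, then $P$ is conservative and $\mu\ge|p|$. If $P$ is conservative, $\mu\ge|p|$ and $\sigma\le p$, then $\Lambda=\emptyset$.*

Call $r_k$ the *order* of $b^k$. Thus $r_1,\dots,r_{K-1}$ are even, and $\Lambda$ is finite exactly when no order is odd. Put $m^k=f(b^k)$ and $s^k=\psi(b^k)$.

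### 1.4 The limit theorems

Take mutually independent processes $B_x,\tilde B_x$, $x\in V$. Here $B_x$ is an $\mathbb R^V$-valued Brownian motion with covariance matrix $(P_{xy}1_{y=z}-P_{xy}P_{xz})_{y,z}$, and $\tilde B_x$ is a standard real Brownian motion. Set
$$D_x(t)=p_x(1-p_x)+\psi_x(t)(1-\psi_x(t)),\qquad U_x(t)=\int_0^te^{-(t-u)}\sqrt{D_x(u)}\,d\tilde B_x(u),$$
$$W(b)=\sum_xB_x(f_x(b_x))-U(b)P,\qquad Z_k=W(b^k)w^k,$$
$$\kappa=\min\{k\le K:\ r_k\text{ is odd or }Z_k<0\},\qquad \min\emptyset=\infty .$$

**Theorem 2.** *For arbitrary $P,\lambda,\sigma$ and $\nu\neq0$, the models for all $n$ can be coupled with $(B,U)$ so that the following holds almost surely.*

(i) *If $\kappa=k$ and $r_k=1$, then, with $X=W(b^k)(\mathrm{Id}-A(b^k))^{-1}$,*
$$\sqrt n\Big(\frac Mn-m^k,\ \frac Sn-s^k\Big)\to\big(X\circ f'(b^k)-U(b^k),\ X\circ\psi'(b^k)+U(b^k)\big).$$

(ii) *If $\kappa=k$ and $r_k\ge2$, then, with $\theta$ the least real root of $c_k\theta^{r_k}+Z_k=0$,*
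$$n^{1/(2r_k)}\Big(\frac Mn-m^k,\ \frac Sn-s^k\Big)\to\theta\,\big(v^k\circ f'(b^k),\ v^k\circ\psi'(b^k)\big)\neq0.$$

(iii) *If $\kappa=\infty$, then $M_x/n\to\infty$ for all $x$.*

*Each of $1,\dots,K$ is taken by $\kappa$ with positive probability. Also $\mathbb P(\kappa=\infty)>0$ if and only if $\Lambda$ is finite.*

**Corollary 3.** *Suppose $\Lambda\ne\emptyset$, which is automatic if $P$ is dissipative or $\mu<|p|$. Then $(M,S)/n\to(m^1,s^1)$ in probability if and only if $r_1$ is odd. If $r_1$ is even, the limit law of $M/n$ gives mass exactly $1/2$ to $m^1$.*

*The Gaussian limit (i) holds with $\kappa\equiv1$ if $\sigma\le p$, if $\sigma\ge p$, or if $\nu$ lies outside a Lebesgue null set depending on $(P,\lambda,\sigma)$.*

**Theorem 4.** *Fix a common sleep rate $\lambda>0$. Let $r_1,\dots,r_K$ be positive integers, with $r_K$ odd and the others even. There is a dissipative model with $r_1+\dots+r_K$ villages whose chain has exactly these orders. In particular, there is a three-village model in which the limit law of $S/n$ has two atoms of mass $1/2$.*

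It remains to describe the case $\kappa=\infty$. For conservative $P$, let $\pi$ be its invariant probability vector. Put $V_+=\{x:\lambda_x>0\}$ and
$$H(s)=\sum_x\Big(s_x\log\frac{s_x}{p_x}+(1-s_x)\log\frac{1-s_x}{1-p_x}\Big).$$
Let $E_n=\{|M|>(|m^K|+1)n\}$, with $m^0=0$. By Theorem 2, $\mathbb P(E_n)\to\mathbb P(\kappa=\infty)$. This limit is $1$ when $\Lambda=\emptyset$.

**Theorem 5.** *Suppose $\Lambda$ is finite, so that $P$ is conservative and $\mu\ge|p|$. Conditionally on $E_n$, the following holds.*

(a) *If $\mu=|p|$, then in probability*
$$\frac Sn\to p,\qquad \frac{M}{n\log n}\to\frac{\pi}{2\alpha},$$
*where $\alpha>0$ is defined in Lemma 9. If $\sigma\le p$, then $\alpha=\min\{\pi_x:\sigma_x<p_x\}$.*

(b) *If $|p|<\mu\le|V_+|$, put $s^*_x=\chi\lambda_x/(1+\chi\lambda_x)$, where $\chi\in(1,\infty]$ is determined by $|s^*|=\mu$. (For $\chi=\infty$, read $s^*=1_{V_+}$.) Then $S/n\to s^*$ and $M/|M|\to\pi$ in probability, and whp*
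$$\log|M|=nH(s^*)+O(\log n).$$

(c) *If $\mu>|V_+|$, then whp the system never stabilizes.*

**Borrowed ideas.** Writing the odometer as a fixed point of a random map comes from [RRS]. The airports and the resampling chain of Section 2 are multi-village versions of the "purgatory" and the "binomial update process" of [JKM]. Reading a final size off a functional central limit theorem is familiar from scalar epidemic and bootstrap percolation models [ST, JŁTV]. In place of the contraction used in [RRS], we combine two classical tools, Lyapunov–Schmidt reduction and the sweeping principle.

## 2. A least fixed point

We use the following mutually independent objects, for $x\in V$.

* Start from the initial sleepers of village $x$. At each step, choose a uniform house and resample its occupation as an independent Bernoulli$(p_x)$ variable. Let $Y_x(i)$ be the number of occupied houses after $i$ steps.
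* Let $R_x(i)$ be the sum of the first $i$ terms of an i.i.d. sequence of vectors, equal to the unit vector $e_y$ with probability $P_{xy}$ and to $0$ otherwise.

Put $a=\lfloor n\nu\rfloor$ and
$$F_x(i)=Y_x(0)+i-Y_x(i),\qquad G(u)=a+\sum_xR_x(F_x(u_x))\quad(u\in\mathbb N_0^V).$$
The increments of $F_x$ lie in $\{0,1,2\}$, so $G$ is order preserving.

**Lemma 6.** *The pair $(M,S)$ can be realized as follows. The system stabilizes if and only if $G(u)\le u$ for some $u\in\mathbb N_0^V$. In that case there is a least such vector $I$, and*
$$G(I)=I,\qquad M=F(I),\qquad S=Y(I).$$
*This holds for arbitrary $a$ and arbitrary initial sleepers.*

*Proof.* Give each village an extra site, its airport, where particles never sleep and from which they jump to a uniform house of that village. Route each jump through the airport of its destination, and start the added particles in the airports. Emptying airports immediately gives the original model.

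By the abelian property [R, Section 2], for fixed instruction stacks the order of legal topplings affects neither whether the system stabilizes, nor its odometer, nor its final state. We may therefore use the following *step chain*. Take one particle from the first nonempty airport, send it to a house, and topple that house until it is stable.

In such a step all but one of the particles in the house leave. The last one sleeps with probability $p_x$, independently of the past, and otherwise leaves. So the occupation of the house is resampled, and we can drive the step chain by $Y$ and $R$. After $u_x$ steps in each village $x$, the departures are $F(u)$ and the airport contents are $G(u)-u\ge0$. The chain stops when $G(u)=u$.

Suppose $G(u')\le u'$. If $u\le u'$ and $u_x=u'_x$, then $G(u)_x\le u_x$, so airport $x$ is empty. Hence the chain never leaves $\{u\le u'\}$. It stops at a fixed point below every such $u'$. ∎

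Put $I=(\infty,\dots,\infty)$ if the system does not stabilize. Define
$$\beta^n=I/n,\qquad g_n(b)=G(\lfloor nb\rfloor)/n.$$
Then $g_n(\beta^n)=\beta^n$ when $I$ is finite. Since $G$ is integer valued,
$$g_n(b)\le b\ \Longrightarrow\ \beta^n\le b. \tag{2}$$
Lower bounds come from the next lemma.

**Lemma 7 (sweeping).** *Let $\Phi:\mathbb R_+^V\to\mathbb R_+^V$ be order preserving, with $\Phi(b)\le b$. Let $\gamma:[t_0,t_1]\to\mathbb R_+^V$ be continuous, with $\gamma(t_0)\le b$ and $\Phi(\gamma(t))\gg\gamma(t)$ for all $t$. Then $\gamma(t_1)\le b$.*

*Proof.* The set $\{t:\gamma(t)\le b\}$ is closed and contains $t_0$. At its points $\gamma(t)\ll\Phi(\gamma(t))\le\Phi(b)\le b$, so it is also open in $[t_0,t_1]$. ∎

We will apply this with $\Phi=g_n$ and $b=\beta^n$. The conclusion is trivial if $\beta^n$ is infinite.

Define
$$U^n_x(t)=\frac{Y_x(\lfloor nt\rfloor)-n\psi_x(t)}{\sqrt n},\qquad B_x^n(t)=\frac{R_x(\lfloor nt\rfloor)-ntP_{x\cdot}}{\sqrt n}.$$

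**Lemma 8.**

(a) *For all $i$ and $z\ge0$, $\ \mathbb P(|Y_x(i)-n\psi_x(i/n)|\ge z+2)\le2e^{-z^2/(8n)}$.*

(b) *$(U^n,B^n)$ converges in law to $(U,B)$ in the Skorokhod space on $[0,\infty)$.*

(c) *Fix $L$, and let $0=i_0<i_1<\dots<i_L$ depend on $n$, with $(i_l-i_{l-1})/n\to\infty$. Then the variables $U_x^n(i_l/n)$, $1\le l\le L$, converge jointly to independent centered normals of variance $p_x(1-p_x)$.*

*Proof.* Drop the index $x$. The conditional mean of $Y(j)-Y(j-1)$ is $p-Y(j-1)/n$. Hence
$$Y(i)-\mathbb EY(i)=\sum_{j\le i}(1-1/n)^{i-j}\Delta_j, \tag{3}$$
where the $\Delta_j$ are martingale differences with $|\Delta_j|\le2$. Also
$$\mathbb EY(i)=np+(1-1/n)^i(Y(0)-np).$$
This is within $2$ of $n\psi(i/n)$, because $|(1-1/n)^i-e^{-i/n}|\le1/n$. The squared coefficients in (3) sum to at most $n$, so Azuma's inequality gives (a).

The conditional variance of $\Delta_j$ is $p(1-p)+y(1-y)$, where $y=Y(j-1)/n$. By (a), it is within $O(n^{-1/2})$ of $D(j/n)$ in $L^1$, uniformly in $j$.

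On compact time intervals, the martingale $n^{-1/2}\sum_{j\le nt}(1-1/n)^{-j}\Delta_j$ therefore has jumps $O(n^{-1/2})$, and its predictable variation tends to $\int_0^te^{2u}D(u)\,du$. The martingale functional central limit theorem [EK, Theorem 7.1.4], Donsker's theorem and independence give (b).

For (c), use (3) to write $\sum_lt_lU^n(i_l/n)=n^{-1/2}\sum_j\phi_j\Delta_j+o(1)$, where
$$\phi_j=\sum_lt_l(1-1/n)^{i_l-j}1_{j\le i_l}.$$
These coefficients are bounded. The gap condition gives $n^{-1}\sum_j\phi_j^2\to\frac12\sum_lt_l^2$, with the indices $j\le i_1/2$ contributing $o(1)$. Since $D(t)\to2p(1-p)$, the martingale central limit theorem and the Cramér–Wold device give (c). ∎

## 3. Proof of Proposition 1

**Parts (a) and (b).** Every $b\in\Lambda$ satisfies $b\gg0$, since $b\ge\nu+f(b)P$, $\nu\ne0$ and $P$ is irreducible.

We carry along the inductive hypothesis that
$$\Lambda_k=\{b\in\Lambda:b\ge\ell^k\}\quad\text{for some }\ell^k\ge0\text{ with }g(\ell^k)\ge\ell^k .$$
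It holds for $k=1$ with $\ell^1=0$.

If $\Lambda_k\ne\emptyset$, the iterates of $\ell^k$ under $g$ increase and stay below every element of $\Lambda_k$. Their limit $b=b^k$ is a fixed point and is the least element of $\Lambda_k$. Drop the index $k$ from the objects attached to $b$. Since $\Lambda\setminus\Lambda_k$ is finite,
$$\text{every point of }\Lambda\text{ close enough to }b\text{ is }\ge b. \tag{4}$$
If $\rho>1$, then $g(b-tv)=b-t\rho v+O(t^2)\le b-tv$ for small $t>0$, contradicting (4). So $\rho\le1$.

The hyperplane $w^\perp=\{z:zw=0\}$ is invariant under $A(b)$. The map $\mathrm{Id}-A(b)$ is invertible on it, because $\rho\le1$ and $\rho$ is algebraically simple. Project the equation $g(b+tv+z)=b+tv+z$ onto $w^\perp$ along $v$. The analytic implicit function theorem gives a unique small solution $z(t)\in w^\perp$, and $z'(0)=0$. Then $\gamma(t)=b+tv+z(t)$ is the required curve, and $h'(0)=\rho-1$.

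For small $t<0$ we have $\gamma(t)\ll b$, so (4) forces $h(t)>0$. Thus the analytic function $h$ has a zero of finite order $r$ at $0$, and $(-1)^rc>0$.

If $r$ is odd, then $\gamma(t)\in\Lambda$ for small $t>0$, so $b$ is not isolated.

If $r$ is even, choose $\delta>0$ with $h>0$ on $(0,\delta]$ and $\gamma(\delta)\gg b$. Let $b'\in\Lambda_k\setminus\{b\}$. From $b'-b\ge(f(b')-f(b))P$ and irreducibility we get $b'\gg b$. So $\gamma(t_0)\le b'$ for some $t_0\in(0,\delta)$, and Lemma 7 gives $\gamma(\delta)\le b'$. Hence $b$ is isolated, and the induction continues with $\ell^{k+1}=\gamma(\delta)$.

Finally, Wilkie's theorem [W] says that $(\mathbb R,+,\cdot,<,\exp)$ is o-minimal. Every set definable with parameters in this structure therefore has finitely many connected components. This applies to $\Lambda$, so $\Lambda$ has finitely many isolated points and the chain is finite.

**Part (c).** If $\sigma\ge p$, each $f_x$ is concave, so $f(b)\ge b\circ f'(b)$. At a fixed point, $b\ge\nu+bA(b)$. Multiplying by $w$ gives $(1-\rho)bw\ge\nu w>0$.

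If $\sigma\le p$ and $\sigma\ne p$, then $f'(b)\le1$, with strict inequality in some coordinate. Strict monotonicity of the Perron root gives $\rho<1$. (The case $|V|=1$, $P=0$ is trivial.)

**Part (d).** If $P$ is dissipative, its Perron root is less than $1$. Since $g(b)=bP+O(1)$, all large multiples of its positive left eigenvector lie in $\Lambda$.

If $P$ is conservative, then
$$\sum_x(g(b)-b)_x=\mu-|\psi(b)|. \tag{5}$$
Suppose $\sigma\le p$ and $\mu\ge|p|$. If $\sigma\ne p$, then $|\psi(b)|<|p|\le\mu$. If $\sigma=p$, then $|\psi(b)|=|\sigma|<\mu$. In both cases (5) gives $\Lambda=\emptyset$. The remaining assertion is part of the next lemma. ∎

**Lemma 9.** *Let $P$ be conservative. For large $T$ there is a continuous curve $\gamma_\infty(T)=T\pi+O(1)$ with $|\gamma_\infty(T)|=T$ and*
$$g(\gamma_\infty(T))-\gamma_\infty(T)=h_\infty(T)\pi,\qquad h_\infty(T)=\mu-|\psi(\gamma_\infty(T))| .$$
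*If $\Lambda$ is finite, then $\mu\ge|p|$. If moreover $\mu=|p|$, then $h_\infty(T)\sim ce^{-\alpha T}$ for some $c,\alpha>0$. If also $\sigma\le p$, then $\alpha=\min\{\pi_x:\sigma_x<p_x\}$.*

*Proof.* Write $b=T\pi+z$ with $\sum_xz_x=0$, and put $\epsilon_x=e^{-T\pi_x}$. Then
$$g(b)-b=\nu+dP-z(\mathrm{Id}-P)-(d\circ\epsilon\circ e^{-z})P .$$
Project onto the zero-sum hyperplane along $\pi$, and regard $\epsilon$ as a free parameter. On that hyperplane $\mathrm{Id}-P$ is invertible. So the projection has a unique zero $z$ at $\epsilon=0$, and this zero extends to an analytic function $z(\epsilon)$ near $0$. This defines the curve. By (5),
$$h_\infty(T)=\mu-|p|-\sum_xd_x\epsilon_xe^{-z_x(\epsilon)}. \tag{6}$$

If $\Lambda$ is finite, then $h_\infty(T)>0$ for all large $T$, so $\mu\ge|p|$.

When $\mu=|p|$, Taylor expansion in $\epsilon$ writes (6) as an absolutely convergent series in the functions $\exp(-T\sum_xj_x\pi_x)$, $j\in\mathbb N_0^V\setminus\{0\}$. Only finitely many $j$ have exponent below any given bound. Group the terms with equal exponents. Since $h_\infty>0$, some grouped coefficient is nonzero, and the first such term gives $h_\infty(T)\sim ce^{-\alpha T}$ with $c>0$. If $\sigma\le p$, there is no cancellation in (6), which gives the stated $\alpha$. ∎

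## 4. Proofs of Theorem 2 and Corollary 3

**Step 1: the law of $\kappa$.** If all orders equal $1$, then $K\le1$ and $\kappa$ is deterministic.

Otherwise $P\neq0$, and $d_x\ne0$ for some $x$ by Proposition 1(c). For $t>0$ we then have $\psi_x(t)\in(0,1)$, so $D_x(t)>0$. Since $0<b_x^1<\dots<b_x^K$, the Gaussian vector $(U_x(b_x^k))_{k\le K}$ is nondegenerate.

The vector $(Z_k)_k$ is the sum of $(-U_x(b_x^k)(Pw^k)_x)_k$ and an independent Gaussian vector, and $(Pw^k)_x>0$. Hence $(Z_k)_k$ is a nondegenerate centered Gaussian vector. This proves the assertions on the values of $\kappa$. It also shows that almost surely every $Z_k$ is nonzero, so $\theta\ne0$ in (ii).

**Step 2: the coupling.** By Lemma 8(b) and Skorokhod's representation theorem, we may assume that $(U^n,B^n)\to(U,B)$ locally uniformly, almost surely. The pair $(U^n,B^n)$ determines $(Y,R)$, and hence $(M,S)$. Since
$$n^{-1}F(\lfloor nb\rfloor)=f(b)-n^{-1/2}U^n(b)+O(1/n),$$
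we obtain
$$\sqrt n\,(g_n-g)\to W\quad\text{locally uniformly on }\mathbb R_+^V. \tag{7}$$
The rest of the proof is deterministic.

Let $(\mathcal P_k)$ be the statement that every subsequential limit of $\beta^n$ in $[0,\infty]^V$ either lies in $\Lambda_k$ or equals $(\infty,\dots,\infty)$.

To prove $(\mathcal P_1)$, let $\ell$ be such a limit and let $L<\infty$. We have $g_n(\beta^n\wedge L)\le\beta^n$, so $g(\ell\wedge L)\le\ell$. If $\ell$ is finite, this gives $\ell\in\Lambda$. If $\ell_x=\infty$ and $P_{xy}>0$, it gives $\ell_y\ge f_x(L)P_{xy}$ for every $L$. By irreducibility, all coordinates of $\ell$ are then infinite.

**Step 3: a barrier near $b^k$.** Assume $(\mathcal P_k)$ with $k\le K$, and drop the index $k$. Since $W(b)-Zv\in w^\perp$, there is $z\in w^\perp$ with
$$z(\mathrm{Id}-A(b))=W(b)-Zv.$$
We shift the curve to cancel the noise transverse to $v$, setting $\gamma^n(t)=\gamma(t)+n^{-1/2}z$. By (7), uniformly for $t$ near $0$,
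$$g_n(\gamma^n(t))-\gamma^n(t)=h(t)v+n^{-1/2}\big[zA(\gamma(t))-z+W(\gamma(t))\big]+o(n^{-1/2}).$$
The bracket is continuous in $t$ and equals $Zv$ at $t=0$. Recall that $v\gg0$. Hence for every $\varepsilon>0$, every sufficiently small $\delta>0$, all large $n$ and all $|t|\le\delta$,
$$\Big(h(t)+\frac{Z-\varepsilon}{\sqrt n}\Big)v\ \le\ g_n(\gamma^n(t))-\gamma^n(t)\ \le\ \Big(h(t)+\frac{Z+\varepsilon}{\sqrt n}\Big)v. \tag{8}$$
Also $\gamma(-\delta)\ll b\le\liminf\beta^n$ by $(\mathcal P_k)$. So for large $n$,
$$\gamma^n(-\delta)\le\beta^n. \tag{9}$$

*Case A: $r$ is even and $Z>0$.* Take $\varepsilon<Z$, and $\delta$ so small that $h\ge0$ on $[-\delta,\delta]$. By (8), (9) and Lemma 7, $\beta^n\ge\gamma^n(\delta)$ for large $n$. Since $\gamma(\delta)\gg b$, the point $b$ is not a subsequential limit. So $(\mathcal P_{k+1})$ holds.

*Case B: $r$ is odd, or $Z<0$.* The polynomial $ct^r+Z$ has a least real root $\theta$, where it changes sign from positive to negative. Given a small $\varepsilon'>0$, choose $\varepsilon>0$ with
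$$c(\theta-\varepsilon')^r+Z>\varepsilon,\qquad c(\theta+\varepsilon')^r+Z<-\varepsilon.$$
Put $t_n^\pm=(\theta\pm\varepsilon')n^{-1/(2r)}$. Then $\sqrt n\,h(t_n^\pm)\to c(\theta\pm\varepsilon')^r$.

For large $n$ the right side of (8) is negative at $t_n^+$. So (2) gives $\beta^n\le\gamma^n(t_n^+)$.

For small $\delta$, the function $h$ is decreasing on $[-\delta,t_n^-]$. Indeed, $c<0$ if $r$ is odd, while $c>0$ and $t_n^-<0$ if $r$ is even. So the left side of (8) is positive on this whole interval for large $n$. By (9) and Lemma 7, $\beta^n\ge\gamma^n(t_n^-)$.

Now use $\gamma(t)=b+tv+O(t^2)$ and let $\varepsilon'\downarrow0$. This yields
$$n^{1/(2r)}(\beta^n-b)\to\begin{cases}\theta v+z,&r=1,\\ \theta v,&r\ge2.\end{cases} \tag{10}$$
If $r=1$, then $c=\rho-1$ and $\theta=Z/(1-\rho)$. Hence $(\theta v+z)(\mathrm{Id}-A(b))=W(b)$, that is, $\theta v+z=X$.

**Step 4: conclusion.** Case A applies successively to every index $k\le K$ with $k<\kappa$.

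If $\kappa<\infty$, Case B applies to $k=\kappa$. Then (i) and (ii) follow from (10) and
$$S/n=\psi(\beta^n)+n^{-1/2}U^n(\beta^n),\qquad M/n=f(\beta^n)-n^{-1/2}U^n(\beta^n)+O(1/n).$$

If $\kappa=\infty$, then $(\mathcal P_{K+1})$ holds with $\Lambda_{K+1}=\emptyset$. So $\beta_x^n\to\infty$ for every $x$. Since $M_x\ge I_x-n$, this proves (iii). ∎

**Proof of Corollary 3.** If $r_1$ is odd, then $\kappa\equiv1$. If $r_1$ is even, then $\mathbb P(\kappa=1)=\mathbb P(Z_1<0)=1/2$ by Step 1, and $m^k\gg m^1$ for $k>1$.

The first two sufficient conditions are Proposition 1(c). For the third, $r_1\ge2$ means that $\mathrm{Id}-A(b^1)$ is singular. Then $\nu$ is a critical value of the smooth map $b\mapsto b-f(b)P$. These values form a null set by Sard's theorem. ∎

## 5. Proof of Theorem 4

Write $r_1+\dots+r_K=L+1$. The case $L=0$ follows from Proposition 1(c), so assume $L\ge2$. Fix distinct $q_1,\dots,q_L>0$ with sum $1$, and fix $0<y_1<\dots<y_K$. Consider the $(L+2)$-dimensional space of functions
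$$Q(y)=C_0-C'y+\sum_{j=1}^LC_j(1-e^{-q_jy}).$$

A nonzero combination of $L$ distinct real exponentials has at most $L-1$ real zeros, counted with multiplicity. By Rolle's theorem, a nonzero $Q$ therefore has at most $L+1$ real zeros, and at most $L$ if $C'=0$.

By linear algebra, some $Q\ne0$ vanishes to order at least $r_k$ at each $y_k$. These are then its exact orders, it has no other zeros, and $C'\neq0$. Normalize it so that $C_0=Q(0)=1$. The total multiplicity is odd, so $Q$ is negative at $+\infty$. Hence $C'>0$.

Take $V=\{0,1,\dots,L\}$ and $p=\lambda/(1+\lambda)$. For small $\varepsilon>0$, put $\vartheta=1-\varepsilon C'\in(0,1)$. For $j\ge1$ set
$$P_{0j}=q_j,\qquad P_{j0}=\vartheta,\qquad \sigma_j=p+\varepsilon C_j/\vartheta\in(0,1).$$
Let all other entries of $P$ vanish, and put $\sigma_0=p$ and $\nu=\varepsilon e_0$. Then
$$g(b)_j=q_jb_0,\qquad g(b)_0=\varepsilon+\vartheta\sum_{j\ge1}f_j(b_j),\qquad \varepsilon+\vartheta\sum_{j\ge1}f_j(q_jy)-y=\varepsilon Q(y).$$
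So the fixed points of $g$ are exactly the vectors $y_k(1,q_1,\dots,q_L)$. They are totally ordered and lie in $\Lambda$. Hence the chain visits them in increasing order until it stops.

Consider the curve $\gamma$ at a point of the chain, and let $y(t)$ be its $0$-coordinate. Its $j$-coordinate is $q_jy(t)-h(t)v_j$. Therefore
$$\varepsilon Q(y(t))=h(t)v_0+\vartheta\sum_{j\ge1}\big[f_j(q_jy(t))-f_j(q_jy(t)-h(t)v_j)\big]=(C+o(1))\,h(t)$$
as $t\to0$, for some $C>0$. Since $y'(0)=v_0>0$, the order of this point equals the multiplicity of the corresponding zero of $Q$. So the chain has orders $r_1,\dots,r_K$.

Some $C_j$ with $j\ge1$ is nonzero, so the profiles $s^k$ are distinct. The orders $(2,1)$ give the last assertion. ∎

## 6. Proof of Theorem 5

Here $P$ is conservative. Put $\eta=a+Y(0)$ and $N=|\eta|$, so that $0\le n\mu-N\le2|V|$. Let $\tau=|I|$ be the absorption time of the step chain.

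Since $\mathbb P(E_n)$ has a positive limit, events that hold whp still do so given $E_n$. By Theorem 2,
$$\text{given }E_n,\qquad \min_x\beta_x^n\to\infty\ \text{ in probability.} \tag{11}$$

Put $\omega(i)=\sqrt{i\vee n}\,\log(i\vee n)$. By Hoeffding's inequality, Lemma 8(a) and union bounds, the following events hold whp:
$$\Omega_R=\{|R_x(i)-iP_{x\cdot}|\le\omega(i)\text{ for all }x,i\},$$
$$\Omega_Y=\{|Y_x(i)-n\psi_x(i/n)|\le\sqrt n\log n\text{ for all }x\text{ and }i\le n^3\}.$$

### 6.1 Routing to a prescribed profile

For $\xi\in\mathbb N_0^V$ with $|\xi|=N$, consider the following equation for $j\in\mathbb N_0^V$:
$$\eta+\sum_xR_x(j_x)-j=\xi. \tag{12}$$
If the system stabilizes, $(j,\xi)=(M,S)$ is a solution. Since $\mathrm{Id}-P$ is invertible on zero-sum vectors, on $\Omega_R$ every solution satisfies
$$j(\mathrm{Id}-P)=\eta-\xi+O(\omega(|j|)),\qquad j=|j|\pi+O(n+\omega(|j|)). \tag{13}$$

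**Lemma 10.** *Fix $o\in V$ and integers $t=t_n$ with $t/n\to\infty$. For large $n$, on $\Omega_R$, for all $\eta,\xi\in\mathbb N_0^V$ of mass $N$, equation (12) has a solution $j$ with $j_o=t$, determined by $R,\eta,\xi$. Uniformly, $j=(t/\pi_o)(\pi+o(1))$. With $u=j+\xi-Y(0)$,*
$$Y(u)\ge\xi\ \Longrightarrow\ I\le u. \tag{14}$$

*Proof.* Place $\eta_x$ chips at each $x$. The $i$-th firing of $x$ moves one chip according to the $i$-th increment of $R_x$. First fire $o$ exactly $t$ times, allowing its count to become negative. Then repeatedly fire the first $x\ne o$ that holds more than $\xi_x$ chips.

In the second phase, the number of chips off $o$ is finite and nonincreasing. On $\Omega_R$, a vertex that fires infinitely often sends infinitely many chips to each out-neighbor. Such a neighbor, unless it is $o$, must then fire infinitely often too. Following a path to $o$ gives a contradiction, so the procedure ends. Let $j$ count the firings.

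For $x\ne o$ the final count is at most $\xi_x$, with equality if $j_x>0$. In particular $j_x\ge R_y(j_y)_x-N$ for every $y$. Following paths from $o$ and using $\Omega_R$, we get $j_x/n\to\infty$ uniformly, for every $x$. So (12) holds off $o$, and it holds at $o$ by conservation of chips. The asymptotics follow from (13), and they show that $u\ge0$.

Finally, if $Y(u)\ge\xi$, then $F(u)\le j$. So $G(u)\le a+\sum_xR_x(j_x)=u$, and Lemma 6 gives $I\le u$. ∎

The vector $u$ in (14) is independent of the resampling chains $Y$. We use this in both remaining subsections.

### 6.2 The critical case $\mu=|p|$

Put $T_n=\log n/(2\alpha)$ and fix $\varepsilon\in(0,1)$.

*Lower bound.* On $\Omega_R\cap\Omega_Y$ we have $|g_n(b)-g(b)|=O(n^{-1/2}\log^2n)$ uniformly for $|b|\le T_n$. By Lemma 9, there are constants $T_0$ and $c'>0$ with
$$h_\infty(T)\ge c'n^{-(1-\varepsilon)/2}\qquad\text{for }T_0\le T\le(1-\varepsilon)T_n.$$
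So $g_n(\gamma_\infty(T))\gg\gamma_\infty(T)$ on this interval, for large $n$. By (11) and Lemma 7, whp given $E_n$,
$$\beta^n\ge(1-\varepsilon)T_n\pi-O(1). \tag{15}$$

*Upper bound.* Since $|p|=\mu>0$, we can choose $o$ with $p_o>0$. Fix an integer $L$. For $1\le l\le L$ put
$$T^l=(1+l\varepsilon/L)T_n,\qquad \hat b^l=\gamma_\infty(T^l).$$
Then $\mu-|\psi(\hat b^l)|=h_\infty(T^l)=o(n^{-1/2})$. Define the targets
$$\xi_x^l=\big\lfloor(n\psi_x(\hat b^l_x)-\sqrt n)_+\big\rfloor\quad(x\ne o),\qquad \xi_o^l=N-\sum_{x\ne o}\xi_x^l .$$
For large $n$ we have $\xi^l=n\psi(\hat b^l)+O(\sqrt n)$ and $0\le\xi^l_o\le n\psi_o(\hat b_o^l)+|V|\sqrt n$.

Apply Lemma 10 with target $\xi^l$ and $t=\lfloor nf_o(\hat b_o^l)\rfloor$, obtaining $j^l$ and $u^l$. The definition of $\gamma_\infty$ gives
$$f(\hat b^l)(\mathrm{Id}-P)=\sigma+\nu-\psi(\hat b^l)-h_\infty(T^l)\pi .$$
By (13), the vector $z=j^l-nf(\hat b^l)$ thus satisfies $z_o=O(1)$ and $z(\mathrm{Id}-P)=O(\sqrt n\log^2n)$. The linear map $z\mapsto(z_o,z(\mathrm{Id}-P))$ is injective, so $z=O(\sqrt n\log^2n)$. Hence
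$$u^l=n\hat b^l+O(\sqrt n\log^2n).$$
Near $\hat b^l_x$ we have $|\psi_x'|=O(n^{-\pi_x/(2\alpha)})$. Therefore
$$n\psi(u^l/n)=n\psi(\hat b^l)+o(\sqrt n).$$
All these estimates are uniform on $\Omega_R$.

Condition on a realization of $R$ in $\Omega_R$. The times $u_x^l$ are now deterministic and satisfy the gap condition of Lemma 8(c). So the variables
$$\Xi_x^l=n^{-1/2}\big(Y_x(u_x^l)-n\psi_x(\hat b_x^l)\big)\qquad(x\in V,\ l\le L)$$
converge jointly to independent centered normals with variances $p_x(1-p_x)$. This holds along every sequence of such realizations, hence uniformly.

If $\Xi_o^l>|V|$ and $\Xi_x^l>-1$ for all $x\ne o$, then $Y(u^l)\ge\xi^l$. In the limit, these $L$ events are independent and have a common probability $q>0$ that does not depend on $L$. By (14), with probability at least $1-(1-q)^L-o(1)$ we have $I\le u^l$ for some $l$. Since $L$ is arbitrary, whp
$$\beta^n\le(1+2\varepsilon)T_n\pi .$$

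Together with (15), this gives $\beta^n/T_n\to\pi$ in probability given $E_n$. Part (a) follows, since $M=I+O(n)$ and, on $\Omega_Y$, $S/n=\psi(\beta^n)+o(1)$.

### 6.3 The supercritical case $\mu>|p|$

On $\Omega_Y\cap\{\tau\le n^3\}$ we have $N/n=|S|/n=|\psi(\beta^n)|+o(1)$. Since $N/n\to\mu>|p|$, (11) shows that
$$\tau>n^3\quad\text{whp given }E_n. \tag{16}$$

*Proof of (c).* On $\Omega_R\cap\{n^3<\tau<\infty\}$, (13) gives $I_x\ge cn^3$ for all $x$, for a constant $c>0$. Whp every house is resampled within the first $cn^3$ steps of its village. The villages outside $V_+$ then end with no sleepers, so $N\le n|V_+|$. This is false for large $n$ if $\mu>|V_+|$. With (16), this proves (c).

*Proof of (b).* For $\xi\in\{0,\dots,n\}^V$ put
$$\mathrm{Bin}(\xi)=\prod_x\binom n{\xi_x}p_x^{\xi_x}(1-p_x)^{n-\xi_x}.$$
For deterministic $u$, conditionally on all houses having been resampled, $Y(u)$ has law $\mathrm{Bin}$. The conditioning event fails with probability at most $n\sum_xe^{-u_x/n}$.

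We claim that there are $c,C>0$ with the following property. For large $n$, for every initial state of the step chain with $N$ particles, and for every $\xi$ of mass $N$,
$$\mathbb P(\tau\le n^3)\ge\tfrac12\mathrm{Bin}(\xi), \tag{17}$$
$$\mathbb P(n^3<\tau\le2n^3,\ S=\xi)\le n^C\mathrm{Bin}(\xi)+e^{-cn^2}. \tag{18}$$

For (17), apply Lemma 10 with $t=n^2$. On $\Omega_R$, every $u_x$ has order $n^2$. Given $R$, the probability that $Y(u)=\xi$ is therefore at least $(1-o(1))\mathrm{Bin}(\xi)$. Now use (14).

For (18), Hoeffding's inequality shows that, outside an event of probability $e^{-c_1n^2}$,
$$|R_x(i)-iP_{x\cdot}|\le n^{5/2}\quad\text{for all }x\text{ and all }i\le2n^3 .$$
If also $n^3<\tau\le2n^3$, then (12) gives $I=\tau\pi+O(n^{5/2})$, so $\min_xI_x\ge c_2n^3$. There are polynomially many such values $u$ of $I$. For each of them,
$$\mathbb P(Y(u)=\xi)\le\mathrm{Bin}(\xi)+n|V|e^{-c_2n^2}.$$
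A union bound gives (18).

We next estimate $\mathrm{Bin}$. The function $H$ is finite exactly on the cube $[0,1]^{V_+}\times\{0\}^{V\setminus V_+}$. On that cube it is strictly convex, with modulus of continuity $O(\delta\log(1/\delta))$. Its unique minimizer subject to $|s|=\mu$ is $s^*$. This follows from Lagrange multipliers if $\mu<|V_+|$, and is trivial if $\mu=|V_+|$.

Recall the standard bounds
$$(n+1)^{-|V|}e^{-nH(\xi/n)}\le\mathrm{Bin}(\xi)\le e^{-nH(\xi/n)}.$$
Since $0\le n\mu-N\le2|V|$, they give
$$\zeta_n:=\max_{|\xi|=N}\mathrm{Bin}(\xi)=e^{-nH(s^*)+O(\log n)}.$$
By compactness they also give, for each $\delta>0$, a constant $c_\delta>0$ such that for large $n$
$$\mathrm{Bin}(\xi)\le\zeta_ne^{-c_\delta n}\qquad\text{if }|\xi|=N\text{ and }|\xi/n-s^*|\ge\delta. \tag{19}$$

Now apply the Markov property of the step chain at multiples of $n^3$. From (17),
$$\mathbb P(\tau>n^4/\zeta_n)\le(1-\zeta_n/2)^{\lfloor n/\zeta_n\rfloor}\to0. \tag{20}$$
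From (18), for every $T>0$,
$$\mathbb P(n^3<\tau\le T,\ S=\xi)\le T\big(n^C\mathrm{Bin}(\xi)+e^{-cn^2}\big). \tag{21}$$

Sum (21) over all $\xi$, with $T=n^{-C-|V|-1}/\zeta_n$. The sum tends to $0$. With (16) and (20), this shows that whp given $E_n$,
$$\log\tau=nH(s^*)+O(\log n).$$

Next sum (21) over the vectors $\xi$ in (19), with $T=n^4/\zeta_n$. This sum also tends to $0$. By (16) and (20), $S/n\to s^*$ in probability given $E_n$.

Finally, $|M|=\tau+O(n)$, and (13) gives $M/|M|\to\pi$. ∎
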